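\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ch}{\check{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\mcid}{\mathrm{mcid}}
\newcommand{\St}{\mathrm{St}}
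\newcommand{\sm}{\smallsetminus}

\title[Mean dimension without independence]{Mean dimension
without cohomological independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every countably infinite amenable group $G$,
we construct free minimal subshifts $(X,T)$ of $([0,1]^d)^G$,
with mean dimension arbitrarily close to $d$,
in which each cohomology class of positive degree on a closed subset
has only boundedly many translates with nonzero cup product.
The mean cohomological independence dimension is then zero
for every coefficient ring, although
\[
\rc (C(X) \rtimes_T G) \geq \tfrac12 \mdim (T) > 0 .
\]
This answers a question of Hirshberg and Phillips.
We also prove that an action of $G$ on a compact metrizable space
of finite integral cohomological dimension has mean dimension
$0$ or $\infty$,
and that the value $\infty$ occurs for a minimal homeomorphism
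of a space of cohomological dimension at most $3$.
Consequently, the theorem of Toms and Winter on finite dimensional
minimal systems fails for cohomological dimension.
\end{abstract}

\maketitle

Mean dimension was proposed by Gromov \cite{Gr}
and developed by Lindenstrauss and Weiss \cite{LW}.
For an action $T$ of a countable amenable group $G$
on a compact metrizable space $X$,
the number $\mdim(T)$ records covering dimension per unit of time.
Covering dimension itself has two classical descriptions
which are suited to lower bounds.
By the theorem of Eilenberg and Otto,
$\dim(X) \geq n$ exactly when $X$ has an essential family
of $n$ pairs of disjoint closed sets \cite{Eng}.
By the theorem of Alexandroff,
$\dim(X)$ agrees with the integral cohomological dimension $\dim_{\Z}(X)$
whenever $\dim(X)$ is finite \cite{DrS}.
The usual lower bounds for mean dimension follow the same pattern:
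one finds a cube or a sphere whose translates
along a set of positive density are independent.
For entropy, a method of this kind always succeeds,
since positive entropy is equivalent to combinatorial independence
along a set of positive density \cite{KL}.

The radius of comparison is due to Toms \cite{To}.
For a unital stably finite nuclear $C^*$-algebra $A$,
it is the infimum $\rc(A)$ of the numbers $r > 0$
such that positive $a, b \in M_\infty(A)$ satisfy $a \precsim b$
as soon as $d_\tau(a) + r < d_\tau(b)$ for all tracial states $\tau$.
It vanishes for the simple algebras which absorb
the Jiang-Su algebra $\cZ$.
Following Villadsen \cite{Vi},
one usually shows that it is positive
by exhibiting a nonzero product of Chern classes.

Toms and Winter \cite{TW} proved that the crossed product
by a minimal homeomorphism of an infinite, finite dimensional space
absorbs $\cZ$.
Giol and Kerr \cite{GK} showed that this can fail in infinite dimensions,
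and Phillips and Toms conjectured that
$\rc(C(X) \rtimes_T G) = \frac12 \mdim(T)$ for free minimal actions.
For $G = \Z$, mean dimension zero implies $\cZ$-stability \cite{EN17},
and Niu \cite{Niu} obtained the conjectured upper bound for $G = \Z^n$.
Hirshberg and Phillips \cite{HP} gave general lower bounds.
Their tool is the mean cohomological independence dimension $\mcid(T;R)$,
which measures how densely one can choose translates
of a cohomology class with coefficients in $R$
so that their cup product is nonzero.
The conjecture was recently proved for $G = \Z$ by OpenAI \cite{OAI}.
Elliott and Niu \cite{EN26} then extended the lower bound
to free minimal actions with the uniform Rokhlin property.

These recent proofs rest on a compression theorem,
and do not identify mean dimension with the invariant of \cite{HP}.
One always has $\mcid(T;R) \leq \mdim(T)$,
and Question~5.2 of \cite{HP} asks whether equality holds
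for subshifts over a finite CW complex,
and whether the coefficients matter.
That paper also points to infinite dimensional spaces
of finite cohomological dimension as a likely source of strange behavior.
Our aim is to find out how much of mean dimension,
and hence of the radius of comparison, cohomology can see.

Our first result (Theorem~\ref{T_Main}) is that independence
can miss mean dimension entirely.
For every countably infinite amenable group $G$, every $d \geq 1$,
and every $\ep > 0$,
there is a free minimal subshift of $([0,1]^d)^G$ with
\[
\mdim(T) \geq (1-\ep) d
\qquad \text{and} \qquad
\mcid(T;R) = 0 \quad \text{for every ring } R .
\]
The failure goes well beyond density.
For each pair of disjoint closed sets there is a number $r$
such that no $r$ translates of the pair form an essential family,
and for each class of positive degree there is a number $r$
such that no $r$ translates of it have nonzero product.
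So mean dimension has no analog of the Eilenberg-Otto theorem,
or of the independence criterion for entropy.
The crossed products have positive radius of comparison,
but the Chern class obstruction of \cite{GK} and \cite{HP} is absent.

Our second result (Theorem~\ref{T_Dich})
is a dynamical form of Alexandroff's theorem:
\[
\dim_{\Z}(X) < \infty
\quad \Longrightarrow \quad
\mdim(T) \in \{0, \infty\} .
\]
Thus a minimal homeomorphism of such a space
has a $\cZ$-stable crossed product
as soon as its mean dimension is finite.
Our third result (Theorem~\ref{T_Exl}) shows that the last hypothesis
is needed.
There is a minimal homeomorphism of a space with $\dim_{\Z}(X) \leq 3$
whose crossed product has infinite radius of comparison.
We do not settle the Phillips-Toms conjecture
for arbitrary amenable groups.

The first construction is elementary.
For each set of $r$ sites we forbid a thin slab,
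using different positions for different sets.
No point can then be close to many slabs,
and Brouwer's theorem shows that removing all of them
costs few dimensions.
Dranishnikov's counterexample to the conjecture of Chogoshvili \cite{Dr97}
displays a related phenomenon, with a different proof.
Minimality is arranged by freezing a sparse set of coordinates,
as in \cite{LW}, \cite{GK} and \cite{Dou}.
In the second theorem we group coordinates into packets
and save one dimension per packet.
This device comes from \cite{OAI}; see Section~4 of \cite{EN26}.
The third theorem adapts the $K$-theoretic method
of Dranishnikov \cite{Dr88}, in the form given to it by Levin \cite{Lev}.

Section~\ref{S_BI} defines bounded independence
and derives its cohomological consequences.
Section~\ref{S_LB} contains the fixed point estimate,
and Section~\ref{S_Min} the construction of the subshifts.
Section~\ref{S_CD} treats spaces of finite cohomological dimension.
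Some questions are collected in Section~\ref{S_CR}.

\section{Bounded independence}\label{S_BI}

In what follows, $G$ is a countably infinite amenable group,
and $T$ is an action of $G$ on a compact metrizable space $X$.
Cohomology is \v{C}ech cohomology,
and coefficient rings are commutative and unital.

The order of a finite open cover $\cU$ is one less than
the largest number of its members which have a common point.
We write $\cD(\cU)$ for the least order of a finite open refinement,
and $\cD_Y(\cU)$ for the same quantity
computed on a closed subset $Y$.
For a finite set $F \subset G$, put
$\cU_F = \bigvee_{g \in F} T_g^{-1}(\cU)$.
The set $F$ is $(G_0,\delta)$-invariant
if $|gF \cap F| > (1-\delta)|F|$ for all $g \in G_0$.
The function $F \mapsto \cD(\cU_F)$ is monotone, subadditive,
and invariant under right translation.
Therefore $\cD(\cU_F)/|F|$ has a limit $\mdim(T,\cU)$
as $F$ becomes more and more invariant,
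and $\mdim(T)$ is the supremum of these limits \cite{LW}.

We use the tiling theorem of Downarowicz, Huczek and Zhang \cite{DHZ}.
It says that for every finite $G_0 \subset G$ and every $\delta > 0$,
the group $G$ can be partitioned into tiles $Su$,
with $u \in G$ and with $S$ in a finite list
of $(G_0,\delta)$-invariant finite sets, called shapes.
We may assume that each shape contains~$1$.
Given such a tiling, let $F^+$ be the union of the tiles which meet $F$.
As $F$ runs through a F{\o}lner sequence, so does $F^+$,
and $|F^+|/|F| \to 1$.

\begin{Lemma}\label{L_Semi}
Let $Y_1 \supset Y_2 \supset \cdots$ be nonempty closed invariant subsets
of $X$ with intersection $Y$, and let $\cU$ be a finite open cover of $X$.
Then $\mdim(T|_Y, \cU) \geq \inf_n \mdim(T|_{Y_n}, \cU)$.
\end{Lemma}

\begin{proof}
Let $w > \mdim(T|_Y,\cU)$.
Choose a tiling such that $\cD_Y(\cU_S) < w|S|$ for every shape $S$.
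The number $\cD_Y(\cU_S)$ is attained by a family of open subsets of $X$
which covers $Y$ (Lemma~1.7 of \cite{HP}),
and this family covers $Y_n$ for large $n$.
So there is $n$ such that $\cD_{Y_n}(\cU_S) < w|S|$ for all shapes.
Subadditivity gives $\cD_{Y_n}(\cU_F) \leq w|F^+|$ for every $F$,
whence $\mdim(T|_{Y_n},\cU) \leq w$.
\end{proof}

\begin{Def}\label{D_BI}
Let $\cU$ be a finite open cover of $X$.
A closed set $W \subset X$ is a \emph{$\cU$-wall}
if $X \sm W$ is a finite union of pairwise disjoint open sets,
each contained in a member of $\cU$.
The action $T$ has \emph{bounded independence}
if for every finite open cover $\cU$ there is $r \geq 1$
with the following property.
For every $J \subset G$ with $|J| = r$,
there are $\cU$-walls $W_g$, for $g \in J$, such that
\[
\bigcap_{g \in J} T_g^{-1}(W_g) = \varnothing .
\]
\end{Def}

The walls are allowed to depend on $J$.
In the situation of the definition,
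the open sets $T_g^{-1}(X \sm W_g)$ cover $X$,
so there are closed sets
\begin{equation}\label{E_Dg}
D_g \subset T_g^{-1}(X \sm W_g)
\qquad \text{with} \qquad
\bigcup_{g \in J} D_g = X .
\end{equation}

\begin{Rmk}\label{R_Ess}
Let $A, B \subset X$ be disjoint closed sets,
and take $\cU = \{X \sm A, \, X \sm B\}$.
Then $T_g(D_g)$ is the disjoint union of a closed set $D'$ missing $B$
and a closed set $D''$ missing $A$.
A partition between $A \cup D'$ and $B \cup D''$
is a partition between $A$ and $B$ which misses $T_g(D_g)$.
Hence, under bounded independence,
any $r$ translates of the pair $(A,B)$ form an inessential family.
\end{Rmk}

For a closed set $Y \subset X$ and a finite set $J \subset G$,
write $Y_J = \bigcap_{g \in J} T_g^{-1}(Y)$.

\begin{Prop}\label{P_Van}
Suppose that $T$ has bounded independence.
Let $Y \subset X$ be closed, let $R$ be a ring,
and let $\Sigma$ be a finite set of homogeneous classes
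of positive degree in $\ch^*(Y;R)$.
Then there is $r$ such that,
for every finite $J \subset G$ with $|J| \geq r$
and every family $(\eta_g)_{g \in J}$ in $\Sigma$,
the cup product of the classes $T_g^*(\eta_g)|_{Y_J}$ is zero.
\end{Prop}

\begin{proof}
By continuity of \v{C}ech cohomology,
a class of positive degree vanishes near each point.
So there is a finite open cover $\cU$ of $X$
such that every class in $\Sigma$ vanishes
on every closed subset of $Y$ contained in a member of $\cU$.
These classes then vanish on every closed subset of $Y$
which misses a $\cU$-wall.

Let $r$ be as in Definition~\ref{D_BI}.
It is enough to consider $|J| = r$.
With $D_g$ as in (\ref{E_Dg}),
the class $T_g^*(\eta_g)$ vanishes on $D_g \cap Y_J$,
so it comes from $\ch^*(Y_J, \, D_g \cap Y_J; \, R)$.
The product therefore comes from $\ch^*(Y_J, Y_J; R) = 0$.
\end{proof}

The same proof applies to any continuous multiplicative
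cohomology theory on compact pairs,
for classes which vanish at every point.

For even $k$, the number $\mcid_k(T;R)$ of Definition~1.11 of \cite{HP}
is a supremum of asymptotic values of $k|F_0|/|F|$.
Here $F$ is more and more invariant, $F_0 \subset F$,
and the translates by $F_0$ of a fixed class $\eta \in \ch^k(Y;R)$
are required to have nonzero cup product on $Y_{F_0}$.
There is a further condition on an open cover which carries $\eta$.
The invariant $\mcid(T;R)$ is the supremum over $k$.

\begin{Cor}\label{C_Van}
Suppose that $T$ has bounded independence.
\begin{enumerate}
\item
For every ring $R$, we have $\mcid(T;R) = 0$.
The symmetric version in Section~4 of \cite{HP} is also zero.
\item
Let $E$ be a complex vector bundle over a closed set $Y \subset X$.
There is $N$ such that, for every finite $J \subset G$,
the total Chern class of $\bigoplus_{g \in J} T_g^*(E)|_{Y_J}$
and its inverse vanish in all degrees greater than $N$.
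\end{enumerate}
\end{Cor}

\begin{proof}
For $k > 0$, Proposition~\ref{P_Van} bounds $|F_0|$ in terms of $\eta$,
while $|F| \to \infty$ because $G$ is infinite.
This proves (1), since the symmetric version is at most $\mcid(T;R)$
by Lemma~4.3 of \cite{HP}.
For (2), the bundle $E$ is pulled back from a finite complex,
so $c(E)$ and $c(E)^{-1}$ have finitely many nonzero components.
Apply Proposition~\ref{P_Van} to those of positive degree,
and use the Whitney sum formula.
\end{proof}

\section{Lower bounds for the mean dimension of subshifts}\label{S_LB}

We fix the following data for this section and the next.
Let $d \geq 1$, let $\ep \in (0,1)$, and put $I = [0,1]^d$.
Shifts act by $(T_g x)_h = x_{hg}$;
inverting the index gives the convention of \cite{HP}.
By \cite{GJS}, the shift on $\{0,1\}^G$ has a nonempty
closed invariant subset on which it is free.
Let $Z$ be a minimal such subset,
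and let $\mu$ be an invariant Borel probability measure on $Z$.
We work in
\[
\Omega = Z \times I^G ,
\]
with the diagonal action.
Choose finite sets $K_1 \subset K_2 \subset \cdots$ with union $G$
and with $1 \in K_1$, and then positive integers $r_i$ such that
\begin{equation}\label{E_Sum}
\sum_{i=1}^\infty \frac{d \, |K_i|^2}{r_i} < \frac{\ep}{2} .
\end{equation}
For $A \subset \R/\Z$, let $W_i(A)$ be the set of $(z,x) \in \Omega$
such that, for some $h \in K_i$,
one of the $d$ coordinates $t$ of $x_h$ satisfies $it + \Z \in A$.

\begin{Def}\label{D_Rule}
A \emph{rule of level $i$} is a tuple $\alpha = (i,J,C,A)$,
in which $J \subset G$ has $r_i$ elements,
$C \subset Z$ is a clopen set whose translates $T_g(C)$, for $g \in J$,
are pairwise disjoint,
and $A \subset \R/\Z$ is a nonempty open arc of length less than $1$.
A point of $\Omega$ \emph{obeys} $\alpha$ if its orbit misses the open set
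\[
O_\alpha = (C \times I^G) \cap \bigcap_{g \in J} T_g^{-1}(W_i(A)) .
\]
\end{Def}

Obeying a rule is a closed invariant condition.
Whether $T_u(z,x)$ is in $O_\alpha$ depends only on
whether $T_u z \in C$ and on the restriction of $x$ to $K_i J u$.

\begin{Def}\label{D_Temp}
A \emph{template} is a triple $(\cA, \beta, \Phi)$ as follows.
\begin{enumerate}
\item
$\cA$ is a finite set of rules,
and the arcs of distinct rules of the same level have disjoint closures.
\item
$\beta \colon Z \to I$ is locally constant,
and, with $b(z) = (\beta(T_h z))_{h \in G}$,
every point $(z, b(z))$ obeys every rule in $\cA$.
\item
$\Phi \subset Z$ is clopen, and $\mu(\Phi) < \ep/2$.
\end{enumerate}
Let $H$ be the set of $(z,x) \in \Omega$ which obey every rule in $\cA$,
and for which $x_h = b(z)_h$ for all but finitely many $h$,
including all $h$ with $T_h z \in \Phi$.
The \emph{subshift of the template} is the closure of $H$.
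\end{Def}

The set $H$ is nonempty and invariant.
Let $\cU^0$ be the open cover of $\Omega$ obtained by pulling back,
along $(z,x) \mapsto x_1$,
a finite open cover of $I$ by sets of diameter at most $\frac14$
in the supremum norm.

\begin{Prop}\label{P_LB}
If $Y$ is the subshift of a template,
then $\mdim(T|_Y, \cU^0) \geq (1-\ep) d$.
\end{Prop}

\begin{proof}
Let $R \subset G$ be a finite set which contains $1$
and contains $K_i J$ for every rule $(i,J,C,A) \in \cA$.
Let $F \subset G$ be finite and nonempty.
Put $F' = R R^{-1} F$ and $k = \cD_Y(\cU^0_F)$.
We will show that
\begin{equation}\label{E_Goal}
k \geq d|F| - d \ep |F'| .
\end{equation}
This suffices, since $|F'|/|F| \to 1$ along a F{\o}lner sequence.

By averaging over $\mu$, choose $z \in Z$ such that $T_h z \in \Phi$
for at most $\ep|F|/2$ elements $h \in F$.
Write $b = b(z)$.
Let $Q$ be the set of $y \in I^G$ which agree with $b$ outside $F$,
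identified with the cube $I^F \subset \R^{d|F|}$.
Let $Q_0$ be the set of $y \in Q$ with $(z,y) \in H$.
It is compact and contains $b$.

The set $Q_0$ has a finite open cover of order at most $k$
by sets of diameter at most $\frac14$.
Choose a point in each member,
and form convex combinations using a subordinate partition of unity.
This gives a continuous map $f \colon Q_0 \to \R^{d|F|}$
with $\|f(y) - y\|_\infty \leq \frac14$,
whose image lies in a finite union $P$ of affine subspaces
of dimension at most $k$.
By Tietze's theorem there is a continuous map
$e \colon Q \to [-\frac14, \frac14]^{d|F|}$
such that $e(y) = y - f(y)$ for $y \in Q_0$.

Let $\cP$ be the finite set of pairs $(\alpha,u)$,
with $\alpha = (i,J,C,A) \in \cA$ and $u \in G$,
such that $T_u z \in C$ and $K_i J u \cap F \neq \varnothing$.
For such a pair we have $Ju \subset F'$.
Since $(z,b)$ obeys $\alpha$, we can choose $p = p(\alpha,u) \in J$ with
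\begin{equation}\label{E_Piv}
T_{pu}(z,b) \notin W_i(A) .
\end{equation}
Put $N(\alpha,u) = K_i p u$.
For $\alpha \in \cA$, choose a continuous function
$\theta_\alpha \colon \R/\Z \to [0,1]$ equal to $1$ on its arc,
in such a way that distinct rules of the same level
give functions with disjoint supports.
For $(\alpha,u) \in \cP$ and $y \in Q$, define
\[
\lambda_{\alpha,u}(y)
= \min_{g \in J} \, \max \bigl\{ \theta_\alpha(it) \mid
t \text{ is a coordinate of } y_h \text{ for some } h \in K_i g u \bigr\} .
\]
For $h \in F$, set $\Lambda_h(y) = 1$ if $T_h z \in \Phi$.
Otherwise, let $\Lambda_h(y)$ be the maximum of $\lambda_{\alpha,u}(y)$
over the pairs with $h \in N(\alpha,u)$, or $0$ if there are none.
The functions $\Lambda_h$ are continuous.

We claim that, for every $y \in Q$,
the set $E(y) = \{ h \in F \mid \Lambda_h(y) > 0 \}$
has at most $\ep|F'|$ elements.
Let $n_i$ be the number of pairs $(\alpha,u) \in \cP$ of level $i$
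with $\lambda_{\alpha,u}(y) > 0$.
To such a pair and an element $g \in J$,
assign the site $v = gu \in F'$,
together with one of the $d|K_i|$ real coordinates of $y|_{K_i v}$
whose value $t$ satisfies $\theta_\alpha(it) > 0$.
This assignment is injective.
Indeed, the coordinate determines $\alpha$,
by disjointness of the supports.
The relation $T_v z \in T_g(C)$ then determines $g$, and hence $u$.
Thus $r_i n_i \leq d |K_i| \, |F'|$.
Using (\ref{E_Sum}), we get
\[
|E(y)| \leq \frac{\ep|F|}{2} + \sum_i |K_i| \, n_i \leq \ep |F'| ,
\]
as claimed.

Now let $c \in [\frac14, \frac34]^{d|F|}$.
By Brouwer's theorem there is $y \in Q$ such that
\begin{equation}\label{E_Fix}
y_h = \Lambda_h(y) \, b_h
+ \bigl( 1 - \Lambda_h(y) \bigr) \bigl( c_h + e(y)_h \bigr)
\qquad \text{for all } h \in F .
\end{equation}
We check that $y \in Q_0$.
If $T_h z \in \Phi$, then $y_h = b_h$.
Suppose that $T_u(z,y) \in O_\alpha$
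for some $\alpha \in \cA$ and $u \in G$.
Since $T_u(z,b) \notin O_\alpha$, the set $K_i J u$ meets $F$,
so $(\alpha,u) \in \cP$.
Moreover $\lambda_{\alpha,u}(y) = 1$.
By (\ref{E_Fix}), $y$ agrees with $b$ on $N(\alpha,u)$.
Then (\ref{E_Piv}) gives $T_{pu}(z,y) \notin W_i(A)$, a contradiction.

Since $y \in Q_0$, equation (\ref{E_Fix}) says that $c_h = f(y)_h$
for $h \in F \sm E(y)$.
So $c$ is the sum of a point of $P$
and a vector with at most $d\ep|F'|$ nonzero entries.
The cube $[\frac14,\frac34]^{d|F|}$ is therefore covered
by finitely many affine subspaces
of dimension at most $k + d\ep|F'|$.
This proves (\ref{E_Goal}).
\end{proof}

The estimate does not depend on the number of rules or on their range.
We can therefore impose a rule for every set $J$.

\section{Minimal subshifts with bounded independence}\label{S_Min}

Fix a compatible metric on $\Omega$.
The next lemma adds the rules for one set $J$,
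and makes all orbits more dense.

\begin{Lemma}\label{L_Step}
Let $(\cA,\beta,\Phi)$ be a template with subshift $Y$.
Let $\delta > 0$, let $i \geq 1$,
and let $J \subset G$ have $r_i$ elements.
Then there is a template $(\cA',\beta',\Phi')$, with subshift $Y'$,
such that:
\begin{enumerate}
\item\label{I_Rules}
$\cA'$ contains $\cA$,
and contains rules $(i,J,C,A_C)$ whose sets $C$ partition $Z$.
\item\label{I_Sub}
$Y' \subset Y$.
\item\label{I_Dense}
The orbit of every point of $Y'$ is $2\delta$-dense in $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $H$ and $b$ be as in Definition~\ref{D_Temp},
and let $R$ be as in the proof of Proposition~\ref{P_LB}.
Choose points $(z_k,x^k) \in H$, for $k = 1, \ldots, m$,
which are $\delta$-dense in $Y$.
Choose a finite set $L \subset G$
and clopen neighborhoods $N_k$ of $z_k$
such that $x^k = b(z_k)$ outside $L$,
and such that $(z,x)$ is within $\delta$ of $(z_k,x^k)$
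whenever $z \in N_k$ and $x|_L = x^k|_L$.
Put $M = R R^{-1} L$.
After shrinking $N_k$, we may assume that for each $g \in M$
the following are independent of $z \in N_k$:
the value $\beta(T_g z)$,
whether $T_g z \in \Phi$,
and whether $T_g z$ is in the clopen set of any given rule of $\cA$.

Choose a finite set $M' \supset M$ with $\mu(\Phi) + |L|/|M'| < \ep/2$.
The space $Z$ has no isolated points,
so each $N_k$ meets infinitely many orbits.
Pick points of $N_1, \ldots, N_m$ in distinct orbits.
By freeness, they have clopen neighborhoods $C_k \subset N_k$
such that the sets $T_g(C_k)$, for $g \in M'$ and $1 \leq k \leq m$,
are pairwise disjoint.
Define $\beta'$ to be $x^k_g$ on $T_g(C_k)$ for $g \in L$,
and to be $\beta$ elsewhere.
Set
\[
\Phi' = \Phi \cup \bigcup_{k=1}^m \bigcup_{g \in L} T_g(C_k) .
\]
Then $\mu(\Phi') \leq \mu(\Phi) + |L|/|M'| < \ep/2$.
Also $\beta' = \beta$ on $\Phi$,
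by the choice of $N_k$ and because $(z_k,x^k) \in H$.

Fix $z \in Z$.
If $T_v z \in C_k$, call $Lv$ an \emph{island}.
To \emph{fill} this island is to put the value $x^k_g$ at $gv$
for each $g \in L$.
The configuration $b'(z)$ associated with $\beta'$
is obtained from $b(z)$ by filling all islands.
The sets $Mv$ belonging to different islands are disjoint,
and a set $Ru$ which meets $Lv$ is contained in $Mv$.

We claim that if $y$ is obtained from $b(z)$
by filling any family of islands, then $(z,y)$ obeys $\cA$.
Let $\alpha \in \cA$ and $u \in G$.
If $Ru$ meets no filled island, then $y = b(z)$ on $Ru$,
so $T_u(z,y) \notin O_\alpha$.
Otherwise $Ru$ meets a filled island $Lv$, with $T_v z \in C_k$,
and $u = wv$ for some $w \in R^{-1}L \subset M$.
By the choice of $N_k$, we have $y_{gv} = x^k_g$ for all $g \in M$,
and $T_u(z,y) \in O_\alpha$ if and only if $T_w(z_k,x^k) \in O_\alpha$.
The latter is false, which proves the claim.

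Partition $Z$ into finitely many nonempty clopen sets $C$,
each having pairwise disjoint translates by $J$.
Finitely many disjoint closed proper arcs cannot cover the circle.
So we can choose open arcs $A_C$ whose closures are disjoint
from each other and from the closures of the arcs of level $i$ in $\cA$.
Since $\beta'$ takes finitely many values,
we can also arrange that no point $(z,b'(z))$ is in $W_i(A_C)$.
Let $\cA'$ consist of $\cA$ and the rules $(i,J,C,A_C)$.
By the claim, $(\cA',\beta',\Phi')$ is a template,
and (\ref{I_Rules}) holds.

For (\ref{I_Sub}), let $(z,x)$ be in the set $H'$ of the new template.
Let $E \subset G$ be any finite set outside of which $x = b'(z)$.
Obtain $x'$ from $x$ by restoring the values of $b(z)$
on every island $Lv$ with $Mv \cap E = \varnothing$.
Only finitely many islands are not restored.
So $x'$ agrees with $b(z)$ at all but finitely many sites,
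including those $h$ with $T_h z \in \Phi$.
If $Ru$ meets $E$, then it meets no restored island, so $x' = x$ on $Ru$.
If $Ru$ misses $E$,
then $x'$ agrees on $Ru$ with a configuration as in the claim.
Hence $(z,x')$ obeys $\cA$, and $(z,x') \in H$.
Since $x' = x$ on $E$, and $E$ is arbitrarily large, $(z,x) \in Y$.

For (\ref{I_Dense}), let $(z,x) \in Y'$.
Then $x_h = b'(z)_h$ whenever $T_h z \in \Phi'$,
since this is a closed condition.
Given $k$, minimality of $Z$ provides $v$ with $T_v z \in C_k$.
Then $T_v x$ agrees with $x^k$ on $L$,
so $T_v(z,x)$ is within $\delta$ of $(z_k,x^k)$.
\end{proof}

\begin{Thm}\label{T_Main}
Let $G$ be a countably infinite amenable group,
let $d \geq 1$, and let $\ep \in (0,1)$.
Then there is a closed shift invariant set $X \subset ([0,1]^d)^G$
on which the shift $T$ is free and minimal,
has bounded independence, and satisfies $\mdim(T) \geq (1-\ep)d$.
Moreover, $T$ has a free zero dimensional factor.
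\end{Thm}

\begin{proof}
Enumerate the pairs $(i,J)$ with $|J| = r_i$.
Start with the template $(\varnothing, 0, \varnothing)$,
and at step $n$ apply Lemma~\ref{L_Step}
to the $n$-th pair, with $\delta = 1/n$.
We get subshifts $Y_1 \supset Y_2 \supset \cdots$.
Let $X$ be their intersection.
It is minimal by Lemma~\ref{L_Step}(\ref{I_Dense}),
and it factors onto $Z$, so the action is free.
Proposition~\ref{P_LB} and Lemma~\ref{L_Semi}
give $\mdim(T|_X) \geq (1-\ep)d$.
Since $\{0,1\} \times I$ embeds in $I$,
the space $\Omega$ embeds equivariantly in $I^G$.

It remains to prove bounded independence.
Let $\cU$ be a finite open cover of $X$.
By the Lebesgue number lemma,
there are $i$ and a finite clopen partition of $Z$
with the following property.
If we confine $z$ to one piece of the partition,
and each real coordinate of $x|_{K_i}$
to an interval of length at most $1/i$,
then the resulting set of points $(z,x) \in X$
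lies in a member of $\cU$.

Take $r = r_i$, and let $J \subset G$ have $r$ elements.
Every point of $X$ obeys rules $(i,J,C,A_C)$
whose sets $C$ partition $Z$.
Choose $t_C \in A_C$, and for $g \in J$ set
\[
W_g = X \cap \bigcup_C
\Bigl( \bigl( T_g(C) \times I^G \bigr) \cap W_i(\{t_C\}) \Bigr) .
\]
The sets $T_g(C)$ form a clopen partition of $Z$,
and the solutions of $it + \Z = t_C$
cut $[0,1]$ into intervals of length at most $1/i$.
So $W_g$ is a $\cU$-wall.
A point of $\bigcap_{g \in J} T_g^{-1}(W_g)$
whose first coordinate is in $C$
would lie in $O_\alpha$ for $\alpha = (i,J,C,A_C)$.
Therefore this intersection is empty.
\end{proof}

We need the following result of Elliott and Niu,
Theorem~1.2 of \cite{EN26}.
If a free minimal action of $G$ has the uniform Rokhlin property,
then $\rc(C(X) \rtimes_T G) \geq \frac12 \mdim(T)$.
This property asks for disjoint open towers,
with arbitrarily invariant shapes,
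whose complement has arbitrarily small measure
for all invariant probability measures.
Free actions on zero dimensional spaces have it \cite{KS},
and it passes to extensions by taking preimages.
Together with Corollary~\ref{C_Van}, this gives the following.

\begin{Cor}\label{C_Main}
The subshift of Theorem~\ref{T_Main} satisfies
\[
\rc (C(X) \rtimes_T G) \geq \tfrac12 (1-\ep) d ,
\]
while $\mcid(T;R) = 0$ for every ring $R$.
\end{Cor}

\begin{Rmk}\label{R_Unc}
Question~5.2 of \cite{HP} concerns subshifts
with an unconstrained set of sites,
whose density $\rho$ is allowed to be zero.
Equality also fails when $\rho > 0$.
Let $X' \subset I^G$ be the minimal subshift of \cite{Dou}
with parameter $\rho \in (0, \, 1-\ep)$.
It has mean dimension $\rho d$,
and an unconstrained set of density at least $\rho$
(Proposition~2.5 of \cite{HP}).
The minimal sets $X$ and $X'$ are distinct, hence disjoint.
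On $X \cup X'$, a long enough product of translates of a class
vanishes over $X$.
So the proof of Proposition~2.1 of \cite{HP}
bounds the mean cohomological independence dimension of the union
by $\rho d$.
Its mean dimension is at least $(1-\ep)d$.
\end{Rmk}

The other half of that question, on coefficients,
is answered by a classical space.

\begin{Exl}\label{E_Pont}
Let $\Pi$ be the Pontryagin surface for the prime $p$.
It is a two dimensional compact space,
of rational cohomological dimension $1$,
with $\ch^2(\Pi; \Z/p) \neq 0$ \cite{DrS}.
The shift $T$ on $\Pi^G$ is a subshift of $([0,1]^5)^G$.
By the K\"unneth formula, $\mcid_2(T;\Z/p) = 2$.
On the other hand, a class in $\ch^k(Y;\Q)$ is pulled back
from a closed subset of $\Pi^K$ for some finite set $K$.
A product of its translates by $F_0 \subset F$
is then pulled back from a closed subset of $\Pi^{KF}$,
which has rational cohomological dimension at most $|KF|$.
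If the product is nonzero, then $k|F_0| \leq |KF|$.
Hence $\mcid(T;\Q) \leq 1$.
\end{Exl}

\section{Spaces of finite cohomological dimension}\label{S_CD}

We use the standard characterizations in Section~1 of \cite{DrS}.
For $n \geq 1$, one has $\dim_{\Z}(X) \leq n$ if and only if
every map from a closed subset of $X$ to $K(\Z,n)$ extends over $X$.
Equivalently, $\ch^n(X;\Z) \to \ch^n(Y;\Z)$ is surjective
for every closed $Y \subset X$.

The open star of a vertex $v$ of the cube $[0,1]^m$ is
\[
\St(v) = \bigl\{ y \in [0,1]^m \mid
y_j \neq 1 - v_j \text{ for } j = 1, \ldots, m \bigr\} .
\]
Call a continuous map $f \colon X \to [0,1]^m$ \emph{adapted} to $\cU$
if each set $f^{-1}(\St(v))$ is a finite disjoint union of open sets,
each contained in a member of $\cU$.
If $f$ and $f'$ are adapted to $\cU$ and $\cU'$,
then $(f,f')$ is adapted to $\cU \vee \cU'$.

\begin{Lemma}\label{L_Cube}
Let $\cU$ be a finite open cover of $X$.
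\begin{enumerate}
\item\label{I_Fold}
If $m \geq \cD(\cU)$, then some map $X \to [0,1]^m$ is adapted to $\cU$.
\item\label{I_Comp}
Let $f \colon X \to [0,1]^m$ be adapted to $\cU$.
Let $g \colon X \to [0,1]^m$ be a continuous map into the $w$-skeleton,
with $g_j(x) = f_j(x)$ whenever $f_j(x) \in \{0,1\}$.
Then $\cD(\cU) \leq w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (\ref{I_Fold}), map $X$ to the nerve of a refinement
of order at most $m$, using a partition of unity.
Map the barycentric subdivision of the nerve
simplicially to a simplex $\Delta^m \subset \R^m$,
sending the barycenter of each $j$-simplex to the $j$-th vertex.
Call the composite $\psi$.
The preimage under $\psi$ of the open star of a vertex of $\Delta^m$
is a disjoint union of open sets, each in a member of $\cU$.
Put $f_j(x) = \operatorname{dist}(M \psi_j(x), \, 2\Z)$, with $M$ large.
Then $f^{-1}(\St(v))$ is a disjoint union of preimages under $\psi$
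of open cubes of side $2/M$.
Each such cube meets $\Delta^m$ within the open star of one vertex,
so $f$ is adapted to $\cU$.

For (\ref{I_Comp}), the stars cover the $w$-skeleton,
and this cover has a refinement of order at most $w$.
Pull it back by $g$.
Since $g^{-1}(\St(v)) \subset f^{-1}(\St(v))$,
each of the resulting sets splits into disjoint open sets
contained in members of $\cU$.
Splitting does not increase the order.
\end{proof}

\begin{Thm}\label{T_Dich}
Let $T$ be an action of a countably infinite amenable group $G$
on a compact metrizable space $X$ with $\dim_{\Z}(X) < \infty$.
Then $\mdim(T) = 0$ or $\mdim(T) = \infty$.
\end{Thm}

\begin{proof}
Choose $t \geq 3$ with $\dim_{\Z}(X) \leq t-1$.
We show that every finite open cover $\cU$ satisfies
\begin{equation}\label{E_Gain}
\Bigl( 1 + \frac1t \Bigr) \mdim(T,\cU) \leq \mdim(T) .
\end{equation}
The theorem follows by taking the supremum over $\cU$.

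Let $w > \mdim(T,\cU)$.
Choose a tiling such that $\cD(\cU_S) + t \leq w|S|$ for every shape $S$.
By Lemma~\ref{L_Cube}(\ref{I_Fold}), there are maps
$f_S \colon X \to ([0,1]^t)^{N_S}$ adapted to $\cU_S$,
with $t N_S \leq w|S|$.
Call their components $p \colon X \to [0,1]^t$ \emph{packets}.
There are finitely many of them.

Let $\Sigma$ be the boundary of $[0,1]^t$, with its cubical cells.
Form $K(\Z,t-1)$ by attaching to $\Sigma$ cells of dimension at least $t+1$.
For a packet $p$, let $p'$ be obtained by composing each coordinate
with a continuous map $[0,1] \to [0,1]$
which is $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$.
The restriction of $p'$ to $(p')^{-1}(\Sigma)$
extends to a map $\widetilde{p} \colon X \to K(\Z,t-1)$.
All the maps $\widetilde{p}$ take values in one finite subcomplex $K$
containing $\Sigma$.

Extend the inclusion of $\Sigma$ to a map $\kappa \colon K \to [0,1]^t$.
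Embed $K$ in a Euclidean space by $(\kappa,\iota)$,
where $\iota$ is induced by an embedding of $K/\Sigma$
sending the base point to $0$.
The closed faces of $\Sigma$ are then convex.
Let $\rho$ be a retraction onto $K$ from an $\eta$-neighborhood of $K$,
for some $\eta > 0$.
Choose a finite open cover $\cV$ of $X$ on whose members
every packet $p$ varies by less than $\frac13$ in each coordinate,
and every $\widetilde{p}$ varies by less than $\eta$.

Now let $F$ be a finite union of tiles $Su$.
The maps $f_S \circ T_u$ combine to a map $f \colon X \to ([0,1]^t)^N$
adapted to $\cU_F$, with $tN \leq w|F|$.
In the same way, the maps $\widetilde{p} \circ T_u$
combine to $\widetilde{f} \colon X \to K^N$.
Let $\cW$ be a refinement of $\cV_F$ of order $k = \cD(\cV_F)$.
Let $L$ be its nerve,
and let $\varphi \colon X \to L$ come from a partition of unity.
Choose $x_W \in W$ for each $W \in \cW$, and define
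\[
\gamma \colon L \to K^N , \qquad
\gamma \Bigl( \sum_W s_W W \Bigr)
= \rho^{\times N} \Bigl( \sum_W s_W \widetilde{f}(x_W) \Bigr) .
\]
This makes sense because each $u$ belongs to $F$,
so that $T_u(W)$ lies in a member of $\cV$.
Suppose that the $j$-th packet of $f(x)$ lies in a facet of $[0,1]^t$.
Then so does the $j$-th component of $\widetilde{f}(x_W)$
for each $W$ containing $x$.
By convexity, so does the $j$-th component of $\gamma(\varphi(x))$.

Since $\dim(L) \leq k$, we can deform $\gamma$
to a map $\gamma'$ into the $k$-skeleton of $K^N$,
such that $\gamma'(l)$ lies in every subcomplex containing $\gamma(l)$.
To do this, treat the cells of dimension greater than $k$
in order of decreasing dimension.
Perturb the map within the open cell so that it misses a point,
and push it radially to the boundary of that cell.

Put $g = \kappa^{\times N} \circ \gamma' \circ \varphi$.
It agrees with $f$ in every coordinate in which $f$ is $0$ or $1$.
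For $x \in X$, consider the product cell
which contains $\gamma'(\varphi(x))$.
Suppose that $a$ of its factors are outside $\Sigma$,
and that the others have total dimension $e$.
Then
\[
e + a(t+1) \leq k
\qquad \text{and} \qquad
e + a(t-1) \leq N(t-1) .
\]
The point $g(x)$ lies in a face of dimension $e + at$.
Adding the two inequalities
and applying Lemma~\ref{L_Cube}(\ref{I_Comp}), we obtain
\[
2 \, \cD(\cU_F) \leq k + N(t-1)
\leq \cD(\cV_F) + \Bigl( 1 - \frac1t \Bigr) w|F| .
\]
The cover $\cV$ does not depend on $F$.
Divide by $|F|$ and let $F$ run through a F{\o}lner sequence
of unions of tiles.
Letting $w$ decrease to $\mdim(T,\cU)$ gives (\ref{E_Gain}).
\end{proof}

For a minimal homeomorphism $T$
of an infinite compact metrizable space,
$C(X) \rtimes_T \Z$ is $\cZ$-stable if $\mdim(T) = 0$ \cite{EN17},
and its radius of comparison is always $\frac12 \mdim(T)$,
the value $\infty$ included \cite{OAI}.
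We therefore have the following dichotomy.

\begin{Cor}\label{C_Dich}
Let $T$ be a minimal homeomorphism
of an infinite compact metrizable space $X$ with $\dim_{\Z}(X) < \infty$.
Then $C(X) \rtimes_T \Z$ is either $\cZ$-stable
or has infinite radius of comparison.
If $T$ is a subshift over a finite dimensional alphabet,
the crossed product is $\cZ$-stable.
\end{Cor}

We now show that the second alternative occurs.
Let $h_*$ be complex $K$-homology with coefficients in $\Z/5$.
Its coefficient ring is a graded field,
so the K\"unneth map is an isomorphism.
The reduced $h_*$-homology of $K(\Z,3)$ is zero \cite{AH}.
Call a map of finite polyhedra \emph{$h$-surjective}
if it is surjective on $h_*$.
Compositions and products of such maps are $h$-surjective,
and so are projections onto a factor.

By a \emph{problem} on a compact space $P$
we mean a pair $(A,a)$, with $A \subset P$ closed and $a \in \ch^3(A;\Z)$.
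A map $\pi \colon B \to P$ \emph{solves} the problem
if $\pi^*(a)$ extends from $\pi^{-1}(A)$ to $B$.
The following lemma is a version of the constructions
in \cite{Dr88} and \cite{Lev}.

\begin{Lemma}\label{L_Res}
Given finitely many problems on a finite polyhedron $P$,
there is an $h$-surjective map from a finite polyhedron to $P$
which solves all of them.
\end{Lemma}

\begin{proof}
By induction, it is enough to treat one problem $(A,a)$.
Let $K$ be a simplicial complex of type $K(\Z,3)$.
After subdividing, we can write $P$ as a union of subcomplexes $M$ and $N$,
with $A \cap M = \varnothing$,
such that $a$ is represented by the restriction
of a simplicial map $f \colon N \to K$.
For a finite subcomplex $K' \subset K$ containing $f(N)$, set
\[
B_{K'} = (M \times K') \cup \operatorname{graph}(f) \subset P \times K' .
\]
The projection $B_{K'} \to P$ solves the problem,
since over $A$ the other projection agrees with $f$.
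The two pieces of $B_{K'}$ intersect in the graph of $f|_{M \cap N}$,
and $h_*(M \times K) \to h_*(M)$ is an isomorphism.
Comparing Mayer-Vietoris sequences shows that
$\varinjlim h_*(B_{K'}) \to h_*(P)$ is an isomorphism.
Since $h_*(P)$ is finitely generated,
some $B_{K'} \to P$ is $h$-surjective.
\end{proof}

\begin{Thm}\label{T_Exl}
There is a minimal homeomorphism $T$ of a compact metrizable space $X$
such that $\dim_{\Z}(X) \leq 3$ and $\mdim(T) = \infty$.
In particular, $\rc(C(X) \rtimes_T \Z) = \infty$.
\end{Thm}

\begin{proof}
We construct finite polyhedra $B_n$,
integers $q_n$ with $q_{n+1} = m_n q_n$,
and maps $\pi_{n,j} \colon B_{n+1} \to B_n$ for $0 \leq j < m_n$.
A \emph{composite} is any composition of maps $\pi_{n,j}$,
or an identity map.
On each $B_n$ we fix a metric.
We also fix an enumeration of the countably many problems $(A,a)$
in which $A$ is a subcomplex of an iterated barycentric subdivision.

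Let $B_1$ be a point, and let $q_1 = 1$.
Given $B_n$, choose $\ep_n > 0$ such that every composite $B_n \to B_l$
takes $\ep_n$-close points to $1/n$-close points.
Choose a finite $\ep_n$-dense subset of $B_n$,
and a word $w_0 w_1 \cdots w_{c-1}$ over this set
which contains every word of length three.
Put $m_n = 2^{n+1}(c+1)$.
Call the indices in $S_n = \{c, \ldots, m_n - 2\}$ \emph{free},
so that
\begin{equation}\label{E_Free}
|S_n| / m_n = 1 - 2^{-n-1} .
\end{equation}
Let
\[
P_n = B_n^{S_n} \times S^{(n+1) q_{n+1}} ,
\]
where the last factor is a sphere.
Define maps $P_n \to B_n$, for $0 \leq j < m_n$, as follows.
For $j \in S_n$ take the $j$-th projection,
for $j < c$ the constant map $w_j$,
and for $j = m_n - 1$ the constant map $w_0$.
For each $l \leq n$, pull back the first $n$ problems on $B_l$
along all composites $B_n \to B_l$, and then along all these maps.
Use Lemma~\ref{L_Res} to choose an $h$-surjective map $B_{n+1} \to P_n$
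which solves the resulting problems.
Composing with the maps above defines $\pi_{n,j}$.
Composing with the last projection
defines an $h$-surjective map $s_{n+1}$ from $B_{n+1}$ to the sphere.

A point of $X$ consists of the following data.
For each $n$ there is a partition of $\Z$ into intervals of length $q_n$,
called $n$-blocks, each labeled by a point of $B_n$.
Every $(n+1)$-block is a union of $m_n$ consecutive $n$-blocks,
and if its label is $y$,
then the $j$-th of these has the label $\pi_{n,j}(y)$.
We give $X$ the inverse limit topology,
and let $T$ be translation, moving position $1$ to position $0$.
Forgetting the labels gives a factor map onto the odometer
$\varprojlim \Z/q_n$.

We first check minimality.
Let $x, y \in X$.
The $n$-block of $x$ which contains $0$, together with its two neighbors,
covers $[-q_n,q_n]$.
Up to $\ep_n$, the three labels occur consecutively
in every $(n+1)$-block of $y$.
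So some translate of $y$ has the same $n$-blocks as $x$,
and its labels on $[-q_n,q_n]$ are within $1/n$ of those of $x$
at all levels $l \leq n$.
These translates converge to $x$.

Next we show that $\dim_{\Z}(X) \leq 3$.
Consider a fiber $X'$ of the map to the odometer.
Suppose first that the blocks containing $0$ do not exhaust $\Z$.
Then $\Z$ splits into two half lines.
The blocks adjacent to the cut are eventually the last,
respectively the first, in the next larger block.
Since $\pi_{n,0}$ and $\pi_{n,m_n-1}$ are constant, $X'$ is a point.
Otherwise, $X'$ is the inverse limit of the $B_n$
along maps $\pi_{n,j_n}$.
By continuity, a class in $\ch^3(A;\Z)$, with $A \subset X'$ closed,
is the restriction of the pullback
of one of the enumerated problems on some $B_l$.
The composite $B_{n+1} \to B_l$ solves this problem for large $n$,
so the class extends over $X'$.

Now let $A \subset X$ be closed, and let $a \in \ch^3(A;\Z)$.
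By what we just proved, the coboundary of $a$ in $\ch^4(X,A;\Z)$
vanishes over each point of the odometer.
By continuity it vanishes over each set of a finite clopen partition
of the odometer, so it is zero.
Thus $a$ extends over $X$.

Finally we estimate the mean dimension.
Fix $l \geq 2$, and put $D = l q_l$.
Define $\sigma \colon X \to S^D$ by applying $s_l$
to the label of the $l$-block containing $0$.
Let $\cU$ be the pullback under $\sigma$ of a finite open cover
of the unit sphere by sets of diameter less than $1$.
Let $n > l$, and let $F = \{0, \ldots, q_n - 1\}$.
Choose a fiber $X'$ in which $F$ is an $n$-block,
and in which, for all $m \geq n$,
the $m$-block containing $0$ has a free index in the next block.
These blocks exhaust $\Z$, so $X' = \varprojlim_m B_m$,
and the bonding maps for $m \geq n$ are $h$-surjective.

Let $N = |S_l| \, |S_{l+1}| \cdots |S_{n-1}|$
be the number of $l$-blocks in $F$
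which are reached through free indices only.
By (\ref{E_Free}), $N \geq q_n/(2q_l)$.
The maps $\sigma \circ T^j$, with $j$ the left endpoint of such a block,
combine to a map $X' \to (S^D)^N$.
It factors through an $h$-surjective map $B_n \to (S^D)^N$.
Its composition with the collapse $(S^D)^N \to S^{DN}$
is not null homotopic.
Indeed, otherwise the corresponding map $B_m \to S^{DN}$
would be null homotopic for some $m$, whereas it is $h$-surjective.

Suppose that $\cD(\cU_F) < DN$.
Choose a point in each member of a refinement of order less than $DN$.
In each factor $S^D$, normalize the convex combinations
of the images of these points given by a partition of unity.
This produces a map homotopic to $X' \to (S^D)^N$
which factors through a complex of dimension less than $DN$.
The map to $S^{DN}$ is then null homotopic, a contradiction.
Hence $\cD(\cU_F) \geq DN \geq l q_n/2$ for all $n > l$,
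and $\mdim(T) \geq l/2$.
Since $l$ is arbitrary, $\mdim(T) = \infty$.
The last assertion follows from \cite{OAI}.
\end{proof}

\section{Concluding remarks}\label{S_CR}

The two constructions defeat cohomology in different ways.
In Theorem~\ref{T_Exl}, all cohomology above degree $3$ vanishes,
and the mean dimension is carried by $K$-theory.
Theorem~\ref{T_Dich} shows that such an example
cannot have finite mean dimension.
In Theorem~\ref{T_Main} the mean dimension is finite,
and long products of translates vanish in every multiplicative theory,
but we make no claim about classes which are not products.

\begin{Question}
Is there an action with $0 < \mdim(T) < \infty$ such that,
for every finite open cover $\cU$,
all nonzero \v{C}ech classes on closed subsets
which are carried by $\cU_F$ have degree $o(|F|)$
along F{\o}lner sequences?
\end{Question}

Remark~\ref{R_Ess} only rules out large essential families
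which consist of translates of one pair.
Our method does not control infinite families
of pairs at finer and finer scales.

\begin{Question}
Can an action on a weakly infinite dimensional compact space
have positive mean dimension?
\end{Question}

\end{document}
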